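\documentclass[11pt,a4paper]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\ghat}{\widehat{\fg}_{-2h^\vee}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CQ}{\mathcal{Q}}
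\newcommand{\CV}{\mathcal{V}}
\newcommand{\Vm}{\mathcal{V}_{\mathrm{matter}}}
\newcommand{\Sf}{\mathrm{Sf}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\oQ}{\overline{\mathbf{Q}}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\vac}{|0\rangle}

\begin{document}

\title[K\"ahler identities for graded-unitary vertex algebras]{On the K\"ahler identities for graded-unitary vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beem and Garner have shown that the relative semi-infinite complex of a weak graded-unitary vertex algebra with a good affine action satisfies the K\"ahler identities. In this paper we give a shorter proof of their theorem, in the same generality, in which the differential is never expanded in modes. We show that any odd derivation $D$ of a weak graded-unitary vertex algebra that commutes with M\"obius transformations and raises the filtration by at most one half has adjoint $[D^\phi,2R]$, where $D^\phi$ is the conjugate derivation and $R$ is the grading operator. The hypotheses are checked for the BRST differential on generators, and the K\"ahler identities then follow from its nilpotence and the $\fsl(2)$ symmetry of the ghosts. We conclude by recovering the graded unitarity of the cohomology and the formality of the complex.
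\end{abstract}

\maketitle
\tableofcontents

%-------------------------------------%
\section{\label{sec:intro}Introduction}
%-------------------------------------%

A four-dimensional $\mathcal N=2$ superconformal field theory determines a vertex algebra, and gauging a symmetry of the theory replaces this algebra by a relative semi-infinite, or BRST, cohomology \cite{BLLPRR}. The same reduction produces the boundary vertex algebras of three-dimensional gauge theories \cite{CG}. Unitarity of the field theory does not make these algebras unitary. Instead, their invariant bilinear form becomes positive after it is twisted by a conjugation and by a phase $\ii^{2R}$, where $R$ is a grading that the vertex algebra products respect only as a filtration. This property was axiomatized by Arabi Ardehali, Beem, Lemos, and Rastelli \cite{ABLR} under the name \emph{graded unitarity}.

Beem and Garner \cite{BG} introduced a weak form of the notion and determined how it interacts with gauging. Let $\Vm$ be a vertex algebra with currents for a reductive Lie algebra $\fg$ at level $-2h^\vee$, and let
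\[
    \CV=C(\ghat,\fg,\Vm)=\big(\Vm\otimes\Sf[\C^2\otimes\fg]\big)^{\fg}
\]
be its relative semi-infinite complex, with differential $\bQ$. Their main result \cite[Theorem 3.20]{BG}, which they call the \emph{K\"ahler package}, is the following.

\textbf{Theorem} (Theorem \ref{thm:Kahler})\textbf{.}
\textit{If $\Vm$ is (weak) graded-unitary and the action of the currents is good, then $\CV$ is (weak) graded-unitary. It carries an $\fsl(2)$ triple $\{\Pi,L,\Lambda\}$, with $\Pi^\dagger=\Pi$ and $L^\dagger=\Lambda$, under which $\bQ=\bQ^-$ belongs to a doublet of differentials $\bQ^\pm$. Their adjoints $\oQ_\pm$ form the dual doublet,
\[
    [\bQ^\alpha,\bQ^\beta]=0~,\qquad[\oQ_\alpha,\oQ_\beta]=0~,\qquad[\bQ^\alpha,\oQ_\beta]=\delta^\alpha_\beta\Delta~,
\]
and there are compatible Hodge decompositions $\CV=\ker\Delta\oplus\im\bQ^\pm\oplus\im\oQ_\pm$.}

The proof in \cite{BG}, which is the only one we know of, works with modes. The two differentials are written as cubic sums in the modes of currents and fermions, and the triple as quadratic sums. A shortening result for modes is used to split each current into three $R$-homogeneous parts and each differential into two. The four resulting operators are written out, and their adjoints are matched term by term.

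The purpose of the present work is to remove this calculation. We use instead that $\bQ$ is a \emph{derivation}. The invariant form can be expressed through the vertex algebra products, so the Leibniz rule already determines the adjoint of a derivation. Write $D^\phi$ for the complex conjugate of an operator $D$ (see Section \ref{sec:definitions}).

\textbf{Proposition} (Proposition \ref{prop:adjoint})\textbf{.}
\textit{Let $D$ be an odd derivation of a weak graded-unitary vertex algebra that commutes with M\"obius transformations and raises the filtration by at most $\frac12$. Then $D^\dagger=[D^\phi,2R]$. If $D^2=0$, then $[D^\phi,D^\dagger]=0$.}

For $D=\bQ^-$ the conjugate is $\bQ^+$, so we obtain $[\bQ^+,\oQ_-]=0$. One commutator with $L$ turns this into the equality of the two Laplacians. The only calculation specific to the BRST differential is to count ghosts in its action on generators and to notice that $f_{ABC}\,c_Ac_B\partial c_C$ is a total derivative.

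Several of the ingredients are old. K\"ahler structures on semi-infinite complexes go back to Banks and Peskin \cite{BP} and to Frenkel, Garland, and Zuckerman \cite{FGZ}. The $\fsl(2)$ symmetry of the ghosts appears there and in \cite{SZ}, and the doublet of differentials appears in \cite[Section 3.4.1]{BLLPRR}. Figueroa-O'Farrill and Kimura \cite{FK} obtain the adjoint of a BRST operator by conjugating it with an analogue of the Hodge star, and our formula is modelled on the classical expression for $\mathrm d^*$ in terms of $\Lambda$ and $\mathrm d^c$ \cite{Weil}. The observation that transposition reverses $R$-degrees is taken from the proof of \cite[Proposition 2.15]{BG}, see also \cite{ES}. For the BRST differential, our formula is equivalent to the adjoint relations of \cite[Lemma 3.16]{BG}. Our contribution is to deduce it from the derivation property. No result of \cite{BG} is used.

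Section \ref{sec:unitary} recalls the definitions and proves the proposition, and Section \ref{sec:BRST} proves the theorem. In Section \ref{sec:consequences} we deduce the other two theorems stated in the introduction of \cite{BG}, on graded unitarity of the cohomology and on formality. Beyond the basic theory of vertex algebras, we quote only the nilpotence of $\bQ$ and the existence of an invariant form on symplectic fermions.

%---------------------------------------------------------%
\section{\label{sec:unitary}Graded-unitary vertex algebras}
%---------------------------------------------------------%

In this section we recall graded unitarity and compute the adjoint of a derivation. Vertex algebras may have odd elements, $|x|\in\{0,1\}$ is the Grassmann parity of $x$, and brackets are graded commutators. We write $Y(x,z)=\sum_nx_nz^{-n-1}$.

%----------------------------------------------------------------------------%
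\subsection{\label{sec:definitions}Invariant bilinear forms and graded unitarity}
%----------------------------------------------------------------------------%

As in \cite[Sections 3 and 4]{BG}, we work with M\"obius vertex algebras of CFT type. Thus $\CV$ has the usual action of $L_{-1}=\partial$, $L_0$, and $L_1$, and it is the sum of finite-dimensional $L_0$-eigenspaces $\CV_h$, $h\in\frac12\N$, with $\CV_0=\C\vac$. A bilinear form on $\CV$ is \defterm{invariant} if $(L_mu,v)=(u,L_{-m}v)$ and
\begin{equation}\label{eq:invariance}
    (Y(x,z)u,v)=(-1)^{|x||u|}\big(u,Y(e^{zL_1}(e^{\ii\pi}z^{-2})^{L_0}x,z^{-1})v\big)~.
\end{equation}
We normalize it by $(\vac,\vac)=1$. Distinct weight spaces are orthogonal, and the constant term of Eq.~\eqref{eq:invariance} at $u=\vac$ is the familiar formula
\begin{equation}\label{eq:form}
    (x,y)\,\vac=e^{\ii\pi h}\sum_{k\geqslant0}\tfrac1{k!}\,(L_1^kx)_{2h-k-1}\,y~,\qquad x,y\in\CV_h~.
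\end{equation}
In particular, a linear or anti-linear automorphism that commutes with the $L_m$ preserves orthogonality.

\begin{dfn}[\cite{ABLR,BG}]\label{dfn:unitary}
A \defterm{weak graded-unitary vertex algebra} is a vertex algebra $\CV$ as above, with an invariant bilinear form, orthogonal decompositions $\CV_h=\bigoplus_{R\in\frac12\Z}\CV_{h,R}$ of superspaces, and an even anti-linear map $\rho$ preserving each $\CV_{h,R}$, such that:
\begin{enumerate}
    \item[(i)] the subspaces $\fR_p=\bigoplus_h\bigoplus_{R\in p-\N}\CV_{h,R}$ satisfy $\vac\in\fR_0$ and $(\fR_p)_n\fR_q\subseteq\fR_{p+q}$ for all $n$;
    \item[(ii)] $\rho$ fixes $\vac$, commutes with the $L_m$, squares to $(-1)^{2R}$, and obeys $\rho(x_ny)=(-1)^{|x||y|}\rho(x)_n\rho(y)$;
    \item[(iii)] $\langle x|y\rangle\coloneqq(\sigma\rho x,y)$ is a positive-definite Hermitian form, where $\sigma=\ii^{2R}$.
\end{enumerate}
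Here $R$ also denotes the grading operator. The algebra is \defterm{graded-unitary} if moreover $(\fR_p)_n\fR_q\subseteq\fR_{p+q-1}$ for $n\geqslant0$.
\end{dfn}

\begin{rmk}
In \cite{BG} the filtration $\fR_\bullet$ is given first, and the grading is obtained from it by taking orthogonal complements. The two descriptions agree, because (iii) makes the bilinear form nondegenerate on each $\CV_{h,R}$ and because $\rho$ preserves orthogonality by Eq.~\eqref{eq:form}.
\end{rmk}

To remove the sign in (ii), write $\rho(x)=\ii^{|x|}\phi(x)$. Then (ii) says that $\phi$ is an anti-linear automorphism that commutes with the $L_m$ and squares to $(-1)^{2R}$, and
\[
    \langle x|y\rangle=\ii^{|x|}(\phi x,\sigma y)~.
\]
The \defterm{conjugate} of a linear operator $X$ is $X^\phi\coloneqq\phi X\phi^{-1}$. The \defterm{degree} of an operator always refers to $R$. The next lemma converts transposes into adjoints, and does not use positivity.

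\begin{lem}\label{lem:transpose}
Let $X$ and $X'$ be odd operators with $(X^\phi u,v)=-(-1)^{|u|}(u,X'v)$ for all $u,v$. If $X'$ has components only in degrees $\pm\frac12$, then $\langle Xu|v\rangle=\langle u|[X',2R]v\rangle$.
\end{lem}

\begin{proof}
We have
\[
    \langle Xu|v\rangle=\ii^{1-|u|}(X^\phi\phi u,\sigma v)=-\ii^{1+|u|}(\phi u,X'\sigma v)=\langle u|{-\ii}\,\sigma^{-1}X'\sigma v\rangle~.
\]
Both $-\ii\,\sigma^{-1}X'\sigma$ and $[X',2R]$ arise from $X'$ by multiplying its component of degree $\pm\frac12$ by $\mp1$.
\end{proof}

%-----------------------------------------------------------------%
\subsection{\label{sec:derivations}Derivations and their adjoints}
%-----------------------------------------------------------------%

Let $\CV$ be weak graded-unitary. A \defterm{M\"obius derivation} is an even or odd operator $D$ that commutes with the $L_m$ and satisfies $D(x_ny)=(Dx)_ny+(-1)^{|D||x|}x_nDy$. We say that it has \defterm{order} $r$ if $D\fR_p\subseteq\fR_{p+r}$ for all $p$.

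\begin{lem}\label{lem:skew}
A M\"obius derivation $D$ satisfies $(Dx,y)=-(-1)^{|D||x|}(x,Dy)$. If it has order $r$, then it has components only in degrees $r,r-1,\dots,-r$.
\end{lem}

\begin{proof}
For the first assertion, apply $D$ to Eq.~\eqref{eq:form} and use $D\vac=0$. For the second, we need only exclude degrees below $-r$. If $x\in\CV_{h,p}$ and $y\in\CV_{h,q}$ with $q<p-r$, then $Dy\in\fR_{q+r}$ is orthogonal to $x$, and so $(Dx,y)=0$. By nondegeneracy, $Dx$ has no component in $\CV_{h,q}$.
\end{proof}

\begin{prop}\label{prop:adjoint}
An odd M\"obius derivation $D$ of order $\frac12$ has adjoint
\[
    D^\dagger=[D^\phi,2R]~.
\]
If $D^2=0$, then $[D^\phi,D^\dagger]=0$.
\end{prop}

\begin{proof}
The conjugate $D^\phi$ is again an odd M\"obius derivation of order $\frac12$. By Lemma \ref{lem:skew}, we may therefore take $X=D$ and $X'=D^\phi$ in Lemma \ref{lem:transpose}. This gives the formula, and then
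\[
    [D^\phi,D^\dagger]=[D^\phi,[D^\phi,2R]]=[(D^2)^\phi,2R]~.\qedhere
\]
\end{proof}

%---------------------------------------%
\subsection{\label{sec:examples}Examples}
%---------------------------------------%

The inner product on the semi-infinite complex is built from the following constructions of \cite{ABLR,BG}.

\subsubsection{\label{sec:Sf}Example 1: symplectic fermions}
Let $\fg$ be the complexification of a Euclidean space with an orthonormal basis indexed by $A$, and let $e^\pm$ be a basis of $\C^2$. The vertex operator algebra $\Sf=\Sf[\C^2\otimes\fg]$ is freely generated by odd quasi-primaries $\eta^\pm_A$ of weight one, with
\[
    [\eta^\alpha_{A,m},\eta^\beta_{B,n}]=m\,\epsilon^{\alpha\beta}\delta_{AB}\,\delta_{m+n,0}~,\qquad\epsilon^{+-}=1~.
\]
An integer-graded vertex operator algebra of CFT type with $L_1\CV_1=0$ has a normalized invariant form \cite[Theorem 3.1]{Li}; see \cite[Section 2.3]{Sch} for superalgebras and \cite[Proposition 3.3]{Abe} for $\Sf$. For a generator $\eta$, invariance reads $(\eta_{-n}u,v)=-(-1)^{|u|}(u,\eta_nv)$.

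Let $2R$ count the creation modes in a monomial. This grading is orthogonal, and by Wick's theorem it satisfies both filtration conditions of Definition \ref{dfn:unitary}. Let $\phi$ be the anti-linear automorphism with $\phi(\eta_A^\pm)=\mp\eta_A^\mp$. For $n>0$, Lemma \ref{lem:transpose} gives
\[
    (\eta^-_{A,-n})^\dagger=\eta^+_{A,n}~,\qquad(\eta^+_{A,-n})^\dagger=-\eta^-_{A,n}~.
\]
Hence the ordered monomials in the modes $\eta^\pm_{A,-n}/\sqrt n$ form an orthonormal basis, and $\Sf$ is graded-unitary.

The group $\mathrm{SL}(2,\C)$ acts on $\Sf$ by automorphisms through $\C^2$, and the orthonormal basis shows that $\mathrm{USp}(2)$ acts unitarily. We use the $\fsl(2)$ triple and the Weyl element given by
\[
    \Pi e^\pm=\mp e^\pm~,\qquad Le^+=e^-~,\qquad\Lambda e^-=e^+~,\qquad Le^-=\Lambda e^+=0~,\qquad\sw e^\pm=\mp e^\mp~.
\]
Unitarity means that $\Pi^\dagger=\Pi$ and $L^\dagger=\Lambda$.

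\subsubsection{\label{sec:tensor}Example 2: tensor products and subalgebras}
Give a tensor product of two (weak) graded-unitary vertex algebras the total grading, the automorphism $\phi\otimes\phi$, and the invariant form $(u\otimes u',v\otimes v')=(-1)^{|u'||v|}(u,v)(u',v')$. Then
\[
    \langle u\otimes u'|v\otimes v'\rangle=\langle u|v\rangle\langle u'|v'\rangle~.
\]
The filtration conditions are inherited, since an $n$-th mode is a sum of products of $k$-th and $l$-th modes with $k+l=n-1$, and $n\geqslant0$ forces $k\geqslant0$ or $l\geqslant0$. Thus the tensor product is (weak) graded-unitary. The axioms also pass to any vertex subalgebra that is stable under the $L_m$, $R$, and $\phi$.

%-----------------------------------------------------------%
\section{\label{sec:BRST}The relative semi-infinite complex}
%-----------------------------------------------------------%

We now apply Proposition \ref{prop:adjoint} to the BRST differential. Throughout, $\Vm$ is a weak graded-unitary vertex algebra.

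%------------------------------------------------------%
\subsection{\label{sec:review}Review of the construction}
%------------------------------------------------------%

Let $\fg$ be the complexification of the Lie algebra $\fg_c$ of a compact group. Choose a basis $T_A$ of $\fg_c$ that is orthonormal for an invariant inner product, so that the structure constants $f_{ABC}$ are real and totally antisymmetric. Repeated indices $A,B,C$ are summed. A \defterm{Hamiltonian $\ghat$ action} on $\Vm$ is a family of even vectors $J_A$ with
\[
    J_A(z)J_B(w)\sim-\frac{\Tr(\ad T_A\ad T_B)}{(z-w)^2}+\frac{f_{ABC}J_C(w)}{z-w}~.
\]

\begin{dfn}[Def.~3.12 of \cite{BG}]\label{dfn:good}
The action is \defterm{good} if, for all $A$,
\begin{enumerate}
    \item[(i)] $J_A$ has conformal weight one and lies in $\fR_1$;
    \item[(ii)] $J_{A,n}\fR_p\subseteq\fR_p$ for all $p$ and all $n\geqslant0$;
    \item[(iii)] $\rho(J_A)=J_A$.
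\end{enumerate}
\end{dfn}

Given (i), condition (ii) says that the modes $J_{A,n}$ with $n\geqslant0$ have no component of degree one, which is how it is stated in \cite{BG}. Condition (iii) is their requirement that $\rho$ select the compact real form, written in our basis. We assume from now on that the action is good. The $J_A$ are then quasi-primary, because $L_1J_A\in\C\vac$ and $(L_1J_A,\vac)=(J_A,L_{-1}\vac)=0$.

The absolute complex $\CC$ is the tensor product of $\Vm$ with the ghost system generated by odd quasi-primaries $b_A$ and $c_A$ of weights one and zero, where $b_A(z)c_B(w)\sim\delta_{AB}/(z-w)$. It is not of CFT type, and we will not need a bilinear form on it. Its differential is the odd derivation%
\footnote{Sign conventions for ghosts vary. Ours reproduce the mode expansion of $\bQ^-$ and the adjoints of the fermion modes that are used in \cite{BG}.}
\[
    \bQ=\CQ_0~,\qquad\CQ=c_AJ_A-\tfrac12f_{ABC}\,c_Ac_Bb_C~,
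\]
with products normally ordered. At this level $\bQ^2=0$ \cite{Feigin,FGZ}. On $x\in\Vm$ and on the ghosts, it acts by the usual rules
\begin{equation}\label{eq:generators}
    \bQ x=\sum_{n\geqslant0}\tfrac1{n!}(\partial^nc_A)(J_{A,n}x)~,\qquad
    \bQ c_A=-\tfrac12f_{ABC}\,c_Bc_C~,\qquad
    \bQ b_A=J_A-f_{ABC}\,c_Bb_C~.
\end{equation}

Put $J^{\rm tot}_A=\bQ b_A$. The \defterm{relative complex} $\CV$ is the joint kernel of the operators $b_{A,0}$ and $J^{\rm tot}_{A,0}=[\bQ,b_{A,0}]$, which is a $\bQ$-stable vertex subalgebra. The joint kernel of the $b_{A,0}$ alone is $\Vm\otimes\Sf$, where
\[
    \eta^+_A=b_A~,\qquad\eta^-_A=\partial c_A~.
\]
There $J^{\rm tot}_{A,0}$ acts by $J_{A,0}$ on the first factor and through $\ad T_A$ on the second. It commutes with $\mathrm{SL}(2,\C)$, which therefore acts on $\CV$.

\begin{lem}\label{lem:complex}
$\CV$ is a weak graded-unitary subalgebra of $\Vm\otimes\Sf$, and it is graded-unitary if $\Vm$ is.
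\end{lem}

\begin{proof}
Each $J^{\rm tot}_{A,0}$ is a M\"obius derivation of $\Vm\otimes\Sf$. It commutes with $\phi$ by (iii). It has order zero by (ii), so it commutes with $R$ by Lemma \ref{lem:skew}. Hence $\CV$ is stable under the $L_m$, $\phi$, and $R$, and Section \ref{sec:tensor} applies.
\end{proof}

%--------------------------------------------------%
\subsection{\label{sec:Kahler}The K\"ahler package}
%--------------------------------------------------%

We need three properties of $\bQ$. We check each of them on $\CC$, where generators are available, and then restrict to $\CV$.

\begin{lem}\label{lem:three}
As an operator on $\CV$,
\begin{enumerate}
    \item[(a)] $\bQ$ is a M\"obius derivation of order $\frac12$;
    \item[(b)] $[\Pi,\bQ]=\bQ$ and $[L,\bQ]=0$;
    \item[(c)] $\bQ^\phi=\sw\bQ\sw^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $f_{ABC}$ is antisymmetric, each term of $\CQ$ is a product of quasi-primaries with regular mutual OPEs. So $\CQ$ is a quasi-primary of weight one, and its zero mode commutes with the $L_m$.

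Give each ghost degree $\frac12$. That is, let $\fR_p\CC$ be spanned by the vectors obtained by applying $k\geqslant0$ ghost creation modes to $\fR_{p-k/2}\Vm$. By Wick's theorem $(\fR_p\CC)_n\fR_q\CC\subseteq\fR_{p+q}\CC$, and this filtration restricts to that of $\CV$. In Eq.~\eqref{eq:generators}, $\bQ c_A$ lies in $\fR_1\CC$, and so does $\bQ b_A$ by (i). For $x\in\fR_p\Vm$ we have $\bQ x\in\fR_{p+1/2}\CC$ by (ii). The Leibniz rule now gives $\bQ\,\fR_p\CC\subseteq\fR_{p+1/2}\CC$.

(b) The operator $\Pi$ is the ghost number, which $\bQ$ raises by one. The substitution $b_A\mapsto b_A+t\,\partial c_A$ preserves the OPEs. Hence $L$ extends to a derivation of $\CC$ that sends $b_A$ to $\partial c_A$ and kills $c_A$ and $\Vm$. We find
\[
    L\CQ=-\tfrac12f_{ABC}\,c_Ac_B\partial c_C=-\tfrac16\,\partial(f_{ABC}\,c_Ac_Bc_C)~,
\]
and therefore $[L,\bQ]=(L\CQ)_0=0$.

(c) Let $\theta$ be the anti-linear automorphism of $\CC$ that equals $\phi$ on $\Vm$ and fixes the $b_A$ and $c_A$. It fixes $\CQ$, by (iii) and the reality of $f_{ABC}$, so it commutes with $\bQ$. Comparing on generators, we have $\phi=\sw\theta$ on $\Vm\otimes\Sf$. Thus $\phi\bQ\phi^{-1}=\sw\bQ\sw^{-1}$ on $\CV$.
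\end{proof}

\begin{thm}[Beem--Garner]\label{thm:Kahler}
Suppose that $\Vm$ is weak graded-unitary and that its Hamiltonian $\ghat$ action is good. Then $\CV$ is weak graded-unitary, and it is graded-unitary if $\Vm$ is. Set $\bQ^-=\bQ$, $\bQ^+=[\Lambda,\bQ]$, $\oQ_\pm=(\bQ^\pm)^\dagger$, and $\Delta=[\bQ^-,\oQ_-]$.
\begin{enumerate}
    \item[(1)] We have $\Pi^\dagger=\Pi$ and $L^\dagger=\Lambda$. The $\bQ^\alpha$ transform in the standard representation of this $\fsl(2)$, and the $\oQ_\alpha$ in its dual.
    \item[(2)] The $\bQ^\alpha$ are odd derivations, and
    \[
        [\bQ^\alpha,\bQ^\beta]=0~,\qquad[\oQ_\alpha,\oQ_\beta]=0~,\qquad[\bQ^\alpha,\oQ_\beta]=\delta^\alpha_\beta\Delta~.
    \]
    \item[(3)] There are orthogonal decompositions
    \[
        \CV=\ker\Delta\oplus\im\bQ^+\oplus\im\oQ_+=\ker\Delta\oplus\im\bQ^-\oplus\im\oQ_-~,
    \]
    and the projections of the first commute with those of the second.
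\end{enumerate}
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{lem:complex}. All the operators in the statement preserve the finite-dimensional spaces $\CV_h$.

(1) The adjoints of $\Pi$ and $L$ are inherited from $\Sf$. By Lemma \ref{lem:three}(b), $\bQ$ is a highest-weight vector of weight one (or zero) in each finite-dimensional $\fsl(2)$-module $\mathrm{End}(\CV_h)$. The linear map $e^\pm\mapsto\bQ^\pm$ is therefore $\mathrm{SL}(2,\C)$-equivariant. Taking adjoints gives the dual representation,
\begin{equation}\label{eq:dual}
    [\Pi,\oQ_\pm]=\pm\oQ_\pm~,\quad[L,\oQ_-]=-\oQ_+~,\quad[\Lambda,\oQ_+]=-\oQ_-~,\quad[L,\oQ_+]=[\Lambda,\oQ_-]=0~.
\end{equation}

(2) Equivariance and Lemma \ref{lem:three}(c) give $\bQ^+=\sw\bQ\sw^{-1}=\bQ^\phi$. So $\bQ^+$ is a square-zero derivation, and $[\bQ^+,\bQ^-]=[\Lambda,\bQ^2]=0$. This proves the first relation, and the second is its adjoint. By Lemma \ref{lem:three}(a), Proposition \ref{prop:adjoint} applies to $D=\bQ$ and yields
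\begin{equation}\label{eq:key}
    [\bQ^+,\oQ_-]=0~.
\end{equation}
The adjoint of Eq.~\eqref{eq:key} is $[\bQ^-,\oQ_+]=0$. By Eq.~\eqref{eq:dual}, its commutator with $L$ is
\[
    [\bQ^-,\oQ_-]-[\bQ^+,\oQ_+]=0~.
\]

(3) Fix $\alpha$. The images of $\bQ^\alpha$ and $\oQ_\alpha$ are orthogonal because $(\bQ^\alpha)^2=0$. The orthogonal complement of their sum is $\ker\bQ^\alpha\cap\ker\oQ_\alpha$, and this is $\ker\Delta$ because $\langle x|\Delta x\rangle=\|\bQ^\alpha x\|^2+\|\oQ_\alpha x\|^2$. By (2), $\Delta$ commutes with all four odd operators. On $(\ker\Delta)^\perp$ the projections onto $\im\bQ^\pm$ are $\Delta^{-1}\bQ^\pm\oQ_\pm$, and these commute, again by (2).
\end{proof}

\begin{rmk}
Since $\Lambda$ commutes with $R$, the adjoint formula can be written as $\oQ_-=[\Lambda,[\bQ,2R]]$. If $\bQ$ is compared with $\mathrm d$ and $2R$ with the operator $p-q$ on $(p,q)$-forms, this is, up to a phase, the classical identity expressing $\mathrm d^*$ as $[\Lambda,\mathrm d^c]$.
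\end{rmk}

%-------------------------------------------------------------------%
\section{\label{sec:consequences}Consequences of the K\"ahler package}
%-------------------------------------------------------------------%

We keep the hypotheses of Theorem \ref{thm:Kahler} and write $\CH=\ker\Delta$. Both results of this section are due to Beem and Garner \cite[Section 4]{BG}.

%------------------------------------------------------------------%
\subsection{\label{sec:cohomology}Graded unitarity of the cohomology}
%------------------------------------------------------------------%

The conjugation does not commute with $\bQ^-$, but it does commute with harmonic projection, and this is enough.

\begin{thm}\label{thm:cohomology}
The vertex algebra $H(\CV,\bQ^-)$ is weak graded-unitary, and it is graded-unitary if $\Vm$ is. The group $\mathrm{USp}(2)$ acts on it by unitary automorphisms, with $\Pi$ acting as the cohomological degree.
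\end{thm}

\begin{proof}
We have $(\bQ^-)^\phi=\bQ^+$, and hence $(\bQ^+)^\phi=-\bQ^-$ because $\phi^2=(-1)^{2R}$. By Proposition \ref{prop:adjoint}, $\CH$ is then the joint kernel of the $\bQ^\pm$ and $[\bQ^\pm,2R]$, that is, of the homogeneous components of the $\bQ^\pm$. So $\CH$ is stable under $R$, $\phi$, and $\mathrm{USp}(2)$. It follows that $\CH^\perp$ is the same for the bilinear and Hermitian forms, and that it is stable under these operators as well. The orthogonal projection $P$ onto $\CH$ thus commutes with all of them.

Since $\ker\bQ^-=\CH\oplus\im\bQ^-$, the map $P$ identifies the cohomology with $\CH$, equipped with the products $P(x_ny)$ and the M\"obius operators $PL_m$. By Lemma \ref{lem:skew} the invariant form descends to cohomology, where it is given by restriction to $\CH$. Restrict $R$, $\phi$, and the group action to $\CH$ too. Positivity is preserved by restriction, and the compatibilities with the products and the $L_m$ follow by applying $P$ to those in $\CV$.
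\end{proof}

%------------------------------------------%
\subsection{\label{sec:formality}Formality}
%------------------------------------------%

The last statement uses the diagram of Deligne, Griffiths, Morgan, and Sullivan \cite{DGMS}.

\begin{thm}\label{thm:formality}
The inclusion and the projection in
\[
    (\CV,\bQ^-)\longleftarrow(\ker\bQ^+,\bQ^-)\longrightarrow(H(\CV,\bQ^+),0)
\]
are quasi-isomorphisms of differential graded vertex algebras.
\end{thm}

\begin{proof}
Every class in $H(\CV,\bQ^+)$ has a representative in $\CH$, so $\bQ^-$ induces zero there. As $\bQ^+$ is a derivation, both maps are then morphisms of differential graded vertex algebras. The cokernel of the first is $\CV/\ker\bQ^+$ and the kernel of the second is $\im\bQ^+$. By Eq.~\eqref{eq:key}, $\oQ_-$ acts on both of these complexes, so $\Delta=[\bQ^-,\oQ_-]$ is null-homotopic on them. It is also invertible on them, by Theorem \ref{thm:Kahler}(3). Hence both are acyclic.
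\end{proof}

\end{document}
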